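\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Imm}{Imm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\sc Timed assembl\'ees and minors of the\\ two-species ASEP partition function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mandelshtam and Viennot related rhombic alternative tableaux to assembl\'ees of permutations, and so computed bijectively the partition function $Z_{n,r}$ of the two-species ASEP at $q=1$. We extend this to all $q$, and from the entries of the matrix $(Z_{n,r})$ to all of its minors, which include the Koornwinder moments. A ribbon algorithm gives a bijection between tableaux equipped with a sequence of nonnegative integers and \emph{timed assembl\'ees}. It preserves the type and the three parameters $\alpha,\beta,q$. The minor indexed by a skew shape with $d$ cells is $(1-q)^d$ times the generating function of compatible families of timed assembl\'ees. We deduce that, after multiplication by $[d]_q!$, its numerator has nonnegative coefficients in all the parameters, including $q$, whenever one of the four boundary rates is zero. At fugacity one, this proves these cases of the generalized Rains conjecture up to the factor $[d]_q!$.

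\smallskip
\noindent\textbf{Keywords.} rhombic alternative tableaux, assembl\'ees, ASEP, Koornwinder moments, total positivity
\end{abstract}

\section{Introduction}

In \cite{MV2}, Mandelshtam and Viennot gave a bijection between \emph{rhombic alternative tableaux} (RAT) of size $(n,r)$ and \emph{assembl\'ees of permutations} of size $(n+1,r+1)$ that preserves the weight at $q=1$. They used it to show that the weight generating function $Z_{n,r}$ of the RAT satisfies
\begin{equation}\label{eq_product}
Z_{n,r}\big|_{q=1}=\binom nr\prod_{i=r}^{n-1}\left(\alpha^{-1}+\beta^{-1}+i\right).
\end{equation}
(We divide their weights by $(\alpha\beta)^{n-r}$.) Our main result carries this correspondence to all $q$, in a form that applies to every minor of the matrix $(Z_{n,r})$.

The polynomial $Z_{n,r}$ is the partition function of the two-species asymmetric simple exclusion process (ASEP) on $n$ sites with $r$ light particles \cite{MV1}. Each site holds a heavy particle, a light particle or a hole. Unequal neighbors trade places at rate $1$ when the heavier one moves right, and at rate $q$ when it moves left. A hole in the first site becomes a heavy particle at rate $\alpha$, and a heavy particle in the last site becomes a hole at rate $\beta$. The five-parameter model also allows the reverse boundary moves, at rates $\gamma$ and $\delta$.

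The minors of $(Z_{n,r})$ are indexed by pairs of partitions $\mu\subseteq\lambda$ with at most $N$ parts:
\begin{equation}\label{eq_minor}
M_{\lambda/\mu}=\det\left(Z_{n_i,r_k}\right)_{i,k=1}^N,\qquad n_i=\lambda_i+N-i,\quad r_i=\mu_i+N-i.
\end{equation}
Throughout, $d=|\lambda|-|\mu|$. For $\mu=\emptyset$ these are the \emph{Koornwinder moments} of Corteel and Williams \cite{CW}. Rains conjectured that their numerators have nonnegative coefficients in $\alpha,\beta,\gamma,\delta,q$ and a fugacity $\xi$ that marks the heavy particles \cite[Conjecture 4.4]{CW}. Cho, Kim, Kim, Lee, Liu and Song \cite{CKKLLS} extended the conjecture to all $\mu$ when $q=1$ or one of $\alpha,\beta,\gamma,\delta,q$ is zero. In this paper $\xi=1$.

For a single tableau, the parameter $q$ is by now understood. Corteel and Nunge \cite{CN} treated it with partially signed permutations, and Corteel, Kim, Mandelshtam and Nadeau \cite{CKMN} found a bijection from RAT to assembl\'ees under which $q$ counts crossings. Less is known about minors. Rains' conjecture holds for one row \cite{CMW} and for one column \cite{Kim,CKK}. For arbitrary shapes, positive combinatorial formulas are given in \cite{CKKLLS} at $(\xi,q)=(1,0)$ and $(\xi,q)=(1,1)$, with all four boundary rates.

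In Section \ref{sec_bij} we give a type- and weight-preserving bijection between pairs $(T,\mathbf k)$, where $T$ is a RAT and $\mathbf k\in\N^{n-r}$, and \emph{timed assembl\'ees}. These are assembl\'ees built one link at a time. The bijection removes ribbons from the tableau, an idea taken from the insertion algorithm for tree-like tableaux of Aval, Boussicault and Nadeau \cite{ABN}; a rhombic analog of that algorithm is suggested at the end of \cite{MV2}. As special cases we recover a bijection between RAT and assembl\'ees, and Equation \eqref{eq_product}. The advantage of timed assembl\'ees is that they are paths in a planar network. In Section \ref{sec_families} we use this to prove that, for $\gamma=\delta=0$ and every skew shape,
\begin{equation}\label{eq_main}
M_{\lambda/\mu}=(1-q)^d\sum_{(\pi^1,\dots,\pi^N)}\wt(\pi^1)\cdots\wt(\pi^N),
\end{equation}
where the sum is over compatible families of timed assembl\'ees and each weight is a monomial. To our knowledge, no such formula was known for general shapes and general $q$. In Section \ref{sec_pos} we allow $\gamma\ne0$ and prove that
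\begin{equation}\label{eq_pos}
(\alpha\beta)^d\,[d]_q!\,M_{\lambda/\mu}\in\N[\alpha,\beta,\gamma,q]\qquad\text{when }\delta=0.
\end{equation}
Here $\N=\{0,1,\dots\}$ and $[d]_q!=\prod_{i=1}^d(1+q+\dots+q^{i-1})$. The conjecture of \cite{CKKLLS} predicts \eqref{eq_pos} without the factor $[d]_q!$. We have not been able to remove it.

\section{Preliminaries}

We write $D$ for a heavy particle, $A$ for a light particle and $E$ for a hole. Let $B_n^r$ be the set of words of length $n$ in these letters with exactly $r$ $A$'s. A site holding $D$ or $E$ is called \emph{active}.

\begin{defn}
A word determines a lattice path, with a south step for $D$, a southwest step for $A$ and a west step for $E$. The \emph{rhombic diagram} $\Gamma(X)$ is the region between the path of $X$ and the path of its rearrangement $E\cdots EA\cdots AD\cdots D$. In a tiling of $\Gamma(X)$ by rhombi, each step of the path of $X$ begins a (possibly empty) strip of tiles glued along edges parallel to that step. The strip of a $D$ is a \emph{west-strip}, and the strip of an $E$ is a \emph{north-strip}.
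\end{defn}

\begin{defn}[\cite{MV1}]
A \emph{rhombic alternative tableau} of \emph{type} $X\in B_n^r$ and \emph{size} $(n,r)$ is a partial filling of a tiling of $\Gamma(X)$ with the symbols $\alpha,\beta,q$ such that:
\begin{enumerate}
\item[i.] Every $\alpha$ lies in a north-strip and every $\beta$ lies in a west-strip.
\item[ii.] A tile is empty if and only if it is above an $\alpha$ in its north-strip or left of a $\beta$ in its west-strip.
\end{enumerate}
Its weight $\wt(T)$ has a factor $q$ for each symbol $q$, a factor $\alpha^{-1}$ for each north-strip with no $\alpha$, and a factor $\beta^{-1}$ for each west-strip with no $\beta$.
\end{defn}

Flips of hexagons give a weight-preserving bijection between the RAT on any two tilings of $\Gamma(X)$ \cite[Proposition 2.8]{MV1}. We fix such bijections, and we fix one tiling for each $X$. Let $R(X)$ be the set of RAT on that tiling, and put
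\[
Z_{n,r}=\sum_{X\in B_n^r}\ \sum_{T\in R(X)}\wt(T).
\]
The next lemma is the bijective form of the Matrix Ansatz relations used in \cite{MV1}.

\begin{lem}\label{lem_corner}
For all words $U,V$ there are bijections
\begin{align*}
R(UDEV)&\to R(UEDV)\sqcup R(UDV)\sqcup R(UEV), & R(EV)&\to R(V),\\
R(UDAV)&\to R(UADV)\sqcup R(UAV), & R(UD)&\to R(U),\\
R(UAEV)&\to R(UEAV)\sqcup R(UAV).
\end{align*}
Each map on the left divides the weight by $q$ if the image lies in the first set, and preserves it otherwise. The maps on the right multiply the weight by $\alpha$ and by $\beta$, respectively.
\end{lem}

\begin{proof}
For a map on the left, pass to a fixed tiling in which the two displayed letters bound one tile. If this tile holds $q$, remove it. If it holds $\alpha$ or $\beta$, the rest of its north- or west-strip is empty, and we contract that strip. Then pass to the chosen tiling of the new diagram. Each of these operations is reversible. An initial $E$ or a final $D$ has a strip with no tiles, which gives the maps on the right.
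\end{proof}

For a map on the left, we say that the two letters \emph{exchange} if the image lies in the first set, and that they \emph{fuse} otherwise.

\begin{defn}
An \emph{assembl\'ee} of size $(n+1,r+1)$ is a partition of $\{1,\dots,n+1\}$ into $r+1$ nonempty lists, called blocks. We draw it as a directed graph on $\{1,\dots,n\}$. The $r$ blocks not containing $n+1$ become paths. Write the remaining block as $w,n+1,w'$. Cut each of the words $w,w'$ before its left-to-right maxima, and close every piece into a cycle. The cycles from $w$ are \emph{$\alpha$-cycles} and those from $w'$ are \emph{$\beta$-cycles}. Their numbers are denoted $\cyc_\alpha$ and $\cyc_\beta$. The $n-r$ edges of the graph are the \emph{links}.
\end{defn}

By Foata's fundamental transformation, every graph made of $r$ paths and any number of cycles of the two colors arises exactly once. These graphs are colored versions of the Laguerre configurations of \cite{FS}.

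\begin{defn}\label{def_code}
An \emph{ordered assembl\'ee} is an assembl\'ee whose links are numbered $n,n-1,\dots,r+1$. We insert the links in this order into the graph with no edges. Just before link $j$ is inserted there are $j$ paths. Call them $P_1,\dots,P_j$, in increasing order of their last vertices. Link $j$ starts at the last vertex of some $P_s$. If it ends at the first vertex of another path, let that path be $P_t$. If it closes $P_s$ into an $\alpha$-cycle put $t=0$, and if it closes $P_s$ into a $\beta$-cycle put $t=j+1$. The \emph{code} of link $j$ is
\begin{equation}\label{eq_code}
(b_j,c_j)=\begin{cases}(j+1-s,\ j+2-t)&\text{if }t>s,\\ (j+s,\ j+1+t)&\text{if }t<s.\end{cases}
\end{equation}
\end{defn}

Note that $b_j-c_j=|s-t|-1$. Equation \eqref{eq_code} is a bijection from the possible pairs $(s,t)$ to
\[
\mathcal C_j=\{(b,c):\ 1\le c\le b\le j\ \text{ or }\ j<c\le b\le 2j\}.
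\]
Hence the codes identify the ordered assembl\'ees with the elements of $\mathcal C_n\times\dots\times\mathcal C_{r+1}$.

\begin{defn}\label{def_type}
The \emph{type} of an ordered assembl\'ee is the following word in $B_n^r$. Its $x$th letter is $A$ if $x$ is the last vertex of one of the $r$ paths. Otherwise, consider the first inserted link that touches $x$, with its pair $(s,t)$. At that moment $x$ alone forms one of the paths $P_s,P_t$. The letter is $D$ if the index of this path is $\min(s,t)$, and $E$ if it is $\max(s,t)$.
\end{defn}

From now on, pairs of integers are compared lexicographically.

\begin{defn}\label{def_timed}
A \emph{timed assembl\'ee} $\pi$ is an ordered assembl\'ee together with a \emph{round} $m_j\in\N$ for each link, such that
\begin{equation}\label{eq_timing}
(m_j,b_j)\ge(m_{j+1},c_{j+1}-1)\qquad\text{for }r<j<n.
\end{equation}
Its weight is $\wt(\pi)=\alpha^{-\cyc_\alpha}\,\beta^{-\cyc_\beta}\,q^{\sum_j(m_j+b_j-c_j)}$.
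\end{defn}

\begin{example}
The assembl\'ee $[1,3]\,[2,4]$ consists of the path $1\to3$ and the $\alpha$-cycle $2\to2$. Insert $1\to3$ first. The pairs $(s,t)$ are $(1,3)$ and $(1,0)$, the codes are $(b_3,c_3)=(3,2)$ and $(b_2,c_2)=(3,3)$, and the type is $DEA$. With $m_3=m_2=1$ we get a timed assembl\'ee of weight $\alpha^{-1}q^3$.
\end{example}

\section{Bijection from rhombic alternative tableaux to timed assembl\'ees}\label{sec_bij}

\subsection{Tableaux to timed assembl\'ees with the ribbon algorithm}

Let $X\in B_j^r$. We give it $2j$ \emph{slots}: a $D$ at site $s$ occupies slot $j+1-s$, and an $E$ at site $s$ occupies slot $j+s$. Thus the slots list the $D$'s from right to left, and then the $E$'s from left to right. Let $\nu_X(p)$ be the number of occupied slots that are at most $p$.

\begin{defn}[Ribbon removal]\label{def_removal}
Let $T\in R(X)$, and let $s$ be an active site of $X$.
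\begin{enumerate}
\item[R(I)] If the letter at $s$ is $D$, move it to the right. When the next letter is $D$, pass it without changing the tableau. When the next letter is $A$ or $E$, apply Lemma \ref{lem_corner}. If the two letters exchange, continue. If they fuse, stop, and let $t$ be the site of $X$ that held the other letter. If the moving letter is last in the word, delete it by Lemma \ref{lem_corner} and put $t=j+1$.
\item[R(II)] If the letter at $s$ is $E$, move it to the left in the same way. It passes $E$'s freely, and it exchanges or fuses with $D$'s and $A$'s. If it is first in the word, delete it and put $t=0$.
\end{enumerate}
The output is the code $(b,c)\in\mathcal C_j$ of $(s,t)$, and a tableau $T'$ of some type $X'\in B_{j-1}^r$.
\end{defn}

The exchanges remove a ribbon of $q$'s from the southeast boundary of the tableau. Note that $b$ is the slot occupied by site $s$.

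\begin{defn}[Ribbon algorithm]
The input is a RAT $T$ of size $(n,r)$ and a sequence $\mathbf k=(k_n,\dots,k_{r+1})\in\N^{n-r}$.

\textbf{Initiation.} Put $T_n=T$.

\textbf{Step.} For $j=n,\dots,r+1$, let $X_j$ be the type of $T_j$. List in increasing order the pairs $(m,b)$, where $m\in\N$ and $b$ is an occupied slot of $X_j$. If $j<n$, discard those smaller than $(m_{j+1},c_{j+1}-1)$. Skip the first $k_j$ remaining pairs, and let $(m_j,b_j)$ be the next one. Apply ribbon removal to $T_j$ at the site occupying slot $b_j$. This gives a code $(b_j,c_j)$ and a tableau $T_{j-1}$.

\textbf{Termination.} Output the timed assembl\'ee $\pi(T,\mathbf k)$ with codes $(b_j,c_j)$ and rounds $m_j$.
\end{defn}

\begin{example}
Let $T$ be the tableau of type $DEA$ with $q$ in its square and $\beta$ in its other tile, so that $\wt(T)=\alpha^{-1}q$. Let $\mathbf k=(2,0)$. The occupied slots are $3$ and $5$, so we skip $(0,3)$ and $(0,5)$ and select $(1,3)$. The $D$ exchanges with the $E$ and fuses with the $A$. This gives the code $(3,2)$ and the word $EA$. Next we select $(1,3)$ and delete the $E$. The result is the timed assembl\'ee of the previous example.
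\end{example}

\begin{thm}\label{thm_bij}
For every $X\in B_n^r$, the ribbon algorithm is a bijection from $R(X)\times\N^{n-r}$ to the set of timed assembl\'ees of type $X$. Moreover,
\[
\wt(\pi(T,\mathbf k))=\wt(T)\,q^{k_n+\dots+k_{r+1}}.
\]
\end{thm}

We first check the type and the weight. The inverse map is constructed in Section \ref{sec_reverse}.

\begin{lem}\label{lem_type}
Perform $n-r$ ribbon removals on $T\in R(X)$, at arbitrary active sites. The ordered assembl\'ee with the resulting codes has type $X$.
\end{lem}

\begin{proof}
In one removal, $X'$ is obtained from $X$ by deleting site $s$, and possibly changing the letter at site $t$ from $D$ to $E$ or from $E$ to $D$. Label the sites of the current word by the last vertices of the current paths $P_1,\dots,P_j$. This labeling is consistent with the removal, since inserting the link deletes the last vertex of $P_s$ from the set of last vertices and keeps the others.

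A label keeps its status as active or light for as long as it exists. Only active labels are deleted, and the final word is $A^r$. So the $A$'s of $X$ are at the last vertices of the final paths. Any other label keeps its original letter until the first removal in which it is at site $s$ or $t$. In that removal, site $\min(s,t)$ does not hold $E$ and site $\max(s,t)$ does not hold $D$. This agrees with Definition \ref{def_type}.
\end{proof}

\begin{lem}\label{lem_count}
If a ribbon removal with code $(b,c)$ makes $e$ exchanges, then
\[
\nu_X(b-1)+e=b-c+\nu_{X'}(c-2).
\]
\end{lem}

\begin{proof}
The moving letter passes $b-c$ letters, and $b-c-e$ of them are equal to it.

Suppose $t>s$. Then $\nu_X(b-1)$ counts the $D$'s to the right of site $s$. Since $c-2=j-t$, the number $\nu_{X'}(c-2)$ counts the $D$'s of $X$ to the right of site $t$. Site $t$, if it exists, does not hold $D$. So the difference is the number of $D$'s strictly between $s$ and $t$, which is $b-c-e$.

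Suppose $t<s$. Then $\nu_X(b-1)$ counts all $D$'s of $X$ and the $E$'s to the left of site $s$. Since $c-2=(j-1)+t$, the number $\nu_{X'}(c-2)$ counts all $D$'s of $X'$ and the $E$'s in its first $t$ sites. If site $t$ of $X$ holds $D$, it contributes to both counts. If it holds $A$, it contributes to neither. So the difference is the number of $E$'s strictly between $t$ and $s$, which is again $b-c-e$.
\end{proof}

\subsection{Timed assembl\'ees to tableaux}\label{sec_reverse}

\begin{lem}\label{lem_insert}
For $j>r$, ribbon removal is a bijection from the pairs $(T,s)$, where $T$ has size $(j,r)$ and $s$ is an active site, to the pairs $((b,c),T')$, where $(b,c)\in\mathcal C_j$ and $T'$ has size $(j-1,r)$.
\end{lem}

\begin{proof}
Take any $(b,c)\in\mathcal C_j$ and any $T'$ of type $X'\in B_{j-1}^r$. The code determines $(s,t)$.

Suppose $t>s$. If $t=j+1$, append a $D$ by inverting $R(UD)\to R(U)$. Otherwise, the letter at site $t-1$ of $X'$ must be the result of the fusion. It came from $DA$ if it is $A$, and from $DE$ if it is $D$ or $E$. Invert the corresponding map of Lemma \ref{lem_corner}. In all cases there is now a $D$ at site $t-1$. Move it left to site $s$, passing each $D$ freely and passing each $A$ or $E$ by an inverse exchange.

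If $t<s$, prepend an $E$ when $t=0$, and otherwise split the letter at site $t$ of $X'$ into $AE$ or $DE$. Then move the $E$ at site $t+1$ right to site $s$ in the same manner.

Every move is possible, and is the only one that undoes the corresponding move of Definition \ref{def_removal}. Hence $((b,c),T')$ has exactly one preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bij}]
Let $\pi$ be a timed assembl\'ee. Start from the unique tableau $T_r$ of type $A^r$. By Lemma \ref{lem_insert}, the codes of $\pi$ determine $T_{r+1},\dots,T_n$, and $b_j$ is an occupied slot of $X_j$. By \eqref{eq_timing}, the pair $(m_j,b_j)$ is not discarded at step $j$, so it is selected for exactly one $k_j\in\N$. Thus $\pi$ has exactly one preimage. The type is preserved by Lemma \ref{lem_type}.

Let $e_j$ be the number of exchanges at step $j$. A step with $t=0$ creates an $\alpha$-cycle and a step with $t=j+1$ creates a $\beta$-cycle. So Lemma \ref{lem_corner} gives $\wt(T)=\alpha^{-\cyc_\alpha}\beta^{-\cyc_\beta}q^{\sum e_j}$.

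Put $\phi_n=0$, and $\phi_j=(j-r)m_{j+1}+\nu_{X_j}(c_{j+1}-2)$ for $r\le j<n$. Then $\phi_r=0$. For $j>r$ the word $X_j$ has $j-r$ occupied slots, so $\phi_j$ is the number of pairs discarded at step $j$. Counting the pairs smaller than $(m_j,b_j)$ gives
\[
\phi_j+k_j=(j-r)m_j+\nu_{X_j}(b_j-1).
\]
With Lemma \ref{lem_count} this becomes $k_j+e_j=m_j+b_j-c_j+\phi_{j-1}-\phi_j$. Summing over $j$ proves the formula for the weight.
\end{proof}

For an ordered assembl\'ee, let $\maj$ be the sum of $j-r$ over all $r<j<n$ with $b_j<c_{j+1}-1$.

\begin{cor}\label{cor_one}
\begin{enumerate}
\item[(i.)] For every $X\in B_n^r$,
\[
[n-r]_q!\sum_{T\in R(X)}\wt(T)=\sum\alpha^{-\cyc_\alpha}\beta^{-\cyc_\beta}q^{\maj+\sum_j(b_j-c_j)},
\]
where the sum on the right is over the ordered assembl\'ees of type $X$.
\item[(ii.)] Always removing the ribbon at the leftmost active site is a bijection from RAT of size $(n,r)$ to assembl\'ees of size $(n+1,r+1)$, with $\wt(T)=\alpha^{-\cyc_\alpha}\beta^{-\cyc_\beta}$ at $q=1$.
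\end{enumerate}
\end{cor}

\begin{proof}
(i.) Condition \eqref{eq_timing} says that $m_n\le\dots\le m_{r+1}$, with $m_{j+1}<m_j$ whenever $b_j<c_{j+1}-1$. The sum of $q^{\sum m_j}$ over these sequences is $q^{\maj}/\prod_{i=1}^{n-r}(1-q^i)$. The sum of $q^{\sum k_j}$ is $(1-q)^{-(n-r)}$. Now apply Theorem \ref{thm_bij}.

(ii.) By Lemma \ref{lem_insert}, ordered assembl\'ees correspond bijectively to tableaux together with a choice of active site at each step. By the proof of Lemma \ref{lem_type}, the active sites are labeled by the starting vertices of the links not yet inserted. So the leftmost choice corresponds to inserting the links in increasing order of their starting vertices. Every assembl\'ee has exactly one such ordering.
\end{proof}

Part (ii.) is the correspondence of \cite{MV2}, obtained by a different map and with the two cycle counts in place of the two record statistics used there. At $q=1$ the codes in $\mathcal C_j$ have total weight $j(\alpha^{-1}+\beta^{-1}+j-1)$, so summing (i.) over $X$ gives \eqref{eq_product}.

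\section{Weighted enumeration of families of assembl\'ees}\label{sec_families}

Fix $\mu\subseteq\lambda$, and let $n_i,r_i$ be as in \eqref{eq_minor}.

\begin{defn}\label{def_family}
A \emph{family} of shape $\lambda/\mu$ is a sequence $(\pi^1,\dots,\pi^N)$, where $\pi^i$ is a timed assembl\'ee of size $(n_i+1,r_i+1)$. Write $m^i_j,b^i_j,c^i_j$ for the round and the code of link $j$ of $\pi^i$. The family is \emph{compatible} if each of the inequalities
\begin{equation}\label{eq_compatible}
(m^{i+1}_j,b^{i+1}_j)<(m^i_{j+1},c^i_{j+1}-1),\qquad (m^{i+1}_j,b^{i+1}_j)<(m^i_j,c^i_j)
\end{equation}
holds whenever the two links in it exist.
\end{defn}

One may write link $j$ of $\pi^i$ in the cell of $\lambda/\mu$ in row $i$ and column $j+i-N$. Then \eqref{eq_timing} and \eqref{eq_compatible} compare each cell with its east, north and northwest neighbors.

\begin{thm}\label{thm_main}
For all $\mu\subseteq\lambda$, Equation \eqref{eq_main} holds as an identity of power series in $q$, the sum being over the compatible families of shape $\lambda/\mu$.
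\end{thm}

\begin{example}
Let $N=2$, $\lambda=(1,1)$, $\mu=\emptyset$, and put $u=\beta^{-1}$, $v=\alpha^{-1}$. The link of $\pi^1$ has code $(1,1)$, $(2,1)$, $(2,2)$, $(3,3)$, $(4,3)$ or $(4,4)$, with weights $u,qu,1,v,qv,1$ in round $0$. The link of $\pi^2$ has code $(1,1)$ or $(2,2)$, with weights $u,v$. The pairs of codes allowed in equal rounds have total weight $K=(1+q)uv+u+v$. When $\pi^2$ has the earlier round all pairs are allowed, with total weight $L=(2+(1+q)(u+v))(u+v)$. The theorem gives
\[
Z_{2,1}Z_{1,0}-Z_{2,0}=(1-q)^2\left(\frac{K}{1-q^2}+\frac{qL}{(1-q)(1-q^2)}\right)=u+v+qu^2+qv^2+(1+q)uv.
\]
\end{example}

The proof uses an infinite planar network, as in the work of Corteel and Kim on lecture hall tableaux \cite{CK}. We include the parameter $\gamma$ for later use. In this section $\gamma=0$, and edges of weight zero are omitted.

\begin{defn}\label{def_network}
The network $\mathcal N$ has a \emph{wire} at each height $j\ge0$, with vertices $(j,p)$ for $0\le p\le 2j$. It has a \emph{lane} at each height $j-\frac12$ with $j\ge1$, with vertices $[j,c]$ for $1\le c\le2j$. On each of these lines the second coordinate increases from left to right. The edges are:
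\begin{itemize}
\item $(j,p-1)\to(j,p)$ and the \emph{entry edge} $(j,p-1)\to[j,p]$, for $1\le p\le 2j$. Both have weight $1$.
\item $[j,c]\to[j,c-1]$, for $2\le c\le2j$. The weight is $\gamma/\alpha$ if $c=j+1$, and $q$ otherwise.
\item $[j,c]\to(j-1,\max(c-2,0))$, for $1\le c\le 2j$. The weight is $\beta^{-1}$ if $c=1$, $\alpha^{-1}$ if $c=j+1$, and $1$ otherwise.
\end{itemize}
Let $S_{n,k}$ be the total weight of the paths from $(n,0)$ to $(k,2k)$.

To form $\mathcal N_\infty$, place copies of $\mathcal N$ numbered $m=0,1,\dots$ from left to right. Join the end of each wire to its beginning in the next copy by an edge of weight $1$, and give the entry edges of copy $m$ the weight $q^m$. A \emph{path from $n$ to $r$} starts at the first vertex of wire $n$ and eventually stays on wire $r$. Let $Y_{n,r}$ be the total weight of these paths.
\end{defn}

These networks are acyclic. The edges from one line to the next weakly preserve the left-to-right order, so the networks are planar. For a lower unitriangular matrix $S$, write $S^{(z)}=(z^{n-k}S_{n,k})$. Then, as a matrix of power series in $q$,
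\begin{equation}\label{eq_Y}
Y=S^{(1)}S^{(q)}S^{(q^2)}\cdots.
\end{equation}

\begin{lem}\label{lem_paths}
The timed assembl\'ees of size $(n+1,r+1)$ are in weight-preserving bijection with the paths from $n$ to $r$. Consequently $Z_{n,r}=(1-q)^{n-r}Y_{n,r}$.
\end{lem}

\begin{proof}
For $r<j\le n$, a path enters the lane below wire $j$ at a vertex $[j,b_j]$ of some copy $m_j$, and leaves it at a vertex $[j,c_j]$ of the same copy. Since $\gamma=0$, we have $(b_j,c_j)\in\mathcal C_j$. This passage has weight $q^{m_j+b_j-c_j}$, times $\beta^{-1}$ if $c_j=1$ and times $\alpha^{-1}$ if $c_j=j+1$. These two cases are the links that close a $\beta$-cycle and an $\alpha$-cycle.

For $r<j<n$, the path reaches wire $j$ at position $\max(c_{j+1}-2,0)$ of copy $m_{j+1}$, and leaves it at position $b_j-1$ of copy $m_j$. This is possible exactly when \eqref{eq_timing} holds. The last assertion follows from Theorem \ref{thm_bij}.
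\end{proof}

\begin{lem}\label{lem_disjoint}
Let $Q$ be a path from $n$ to $r$ and $Q'$ a path from $n'$ to $r'$, with $n'<n$. If they have no common vertex, then $Q'$ is strictly left of $Q$ on every line that both meet, and $r'<r$.
\end{lem}

\begin{proof}
Each path meets a line in an interval of vertices. If there is a common line, the highest one is wire $n'$. There $Q'$ contains the first vertex, so it lies to the left. If $Q'$ is left of $Q$ on one line and both descend, then $Q'$ arrives weakly left of $Q$ on the next line. By disjointness its whole interval is again to the left. If $r'\ge r$, then $Q'$ is left of $Q$ on wire $r'$, which is impossible because $Q'$ stays on that wire forever.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_paths}, $M_{\lambda/\mu}=(1-q)^d\det(Y_{n_i,r_k})$. Apply the Lindstr\"om--Gessel--Viennot lemma \cite{GV} to finitely many copies of $\mathcal N$, and let the number of copies grow. By Lemma \ref{lem_disjoint}, only the identity permutation contributes. So the determinant is the total weight of the disjoint paths $Q_1,\dots,Q_N$, with $Q_i$ going from $n_i$ to $r_i$.

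The path $Q_i$ meets the lines with heights in $[r_i,n_i]$. Hence a line met by two of the paths is met by all paths with intermediate indices. By Lemma \ref{lem_disjoint}, the paths are therefore disjoint if and only if each $Q_{i+1}$ is strictly left of $Q_i$ on their common lines. On wire $j$, this says that $Q_{i+1}$ leaves before $Q_i$ arrives, which is the first inequality of \eqref{eq_compatible}. On the lane below wire $j$, it is the second inequality.
\end{proof}

\section{Positivity of the minors}\label{sec_pos}

\subsection{A third boundary parameter}

In the five-parameter model, the steady state weights $\av X$ are given by the Matrix Ansatz of Uchiyama \cite{U}. With the normalization $\av{A^r}=1$, they satisfy
\begin{equation}\label{eq_ansatz}
\begin{gathered}
\av{UDEV}=q\av{UEDV}+\av{UDV}+\av{UEV},\\
\av{UDAV}=q\av{UADV}+\av{UAV},\qquad \av{UAEV}=q\av{UEAV}+\av{UAV},\\
\alpha\av{EV}-\gamma\av{DV}=\av V,\qquad \beta\av{UD}-\delta\av{UE}=\av U.
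\end{gathered}
\end{equation}
As in \cite{CW,CKKLLS}, put $Z_{n,r}=\sum_{X\in B_n^r}\av X$, and define $M_{\lambda/\mu}$ by \eqref{eq_minor}. For $\gamma=\delta=0$ this agrees with our earlier definition, by Lemma \ref{lem_corner}.

\begin{thm}\label{thm_pos}
Let $\delta=0$. For all $\mu\subseteq\lambda$, the product $(\alpha\beta)^d\,[d]_q!\,M_{\lambda/\mu}$ is a polynomial in $\alpha,\beta,\gamma,q$ with nonnegative integer coefficients.
\end{thm}

We first show that the network still computes the partition function.

\begin{lem}\label{lem_gamma}
If $\delta=0$, then $Z_{n,r}=(1-q)^{n-r}Y_{n,r}$.
\end{lem}

\begin{proof}
Fix $r$, and put
\[
F_j(p)=\sum_{X\in B_j^r}q^{\nu_X(p)}\av X,\qquad G_j(c)=\sum_{\substack{X\in B_j^r\\ \text{slot $c$ occupied}}}q^{\nu_X(c-1)}\av X.
\]
Directly from these definitions, $F_j(0)=Z_{j,r}$, $F_j(2j)=q^{j-r}Z_{j,r}$, and
\[
F_j(p-1)=F_j(p)+(1-q)G_j(p).
\]
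The boundary relations in \eqref{eq_ansatz} give
\[
G_j(1)=\beta^{-1}F_{j-1}(0),\qquad G_j(j+1)=\alpha^{-1}F_{j-1}(j-1)+\frac\gamma\alpha\,G_j(j).
\]
For $c\ne1,j+1$ we claim that
\[
G_j(c)=q\,G_j(c-1)+F_{j-1}(c-2).
\]
If $c\le j$, the words in $G_j(c)$ are $UDxV$, where $x$ is a letter and $V$ has length $c-2$. If $c>j$, they are $UxEV$, where $U$ has length $c-j-2$. When $x$ equals the letter in slot $c$, the term is $q$ times the term of the same word in $G_j(c-1)$. Otherwise apply \eqref{eq_ansatz} to the two displayed letters. The exchanged words give the remaining terms of $qG_j(c-1)$. The fused words run once through $B_{j-1}^r$, and $\nu_X(c-1)=\nu_{X'}(c-2)$ for each fused word $X'$, by the count in Lemma \ref{lem_count} with $b=c$. This proves the claim.

Attach $F_j(p)$ to the vertex $(j,p)$ of $\mathcal N$ and $G_j(c)$ to $[j,c]$. The four recurrences follow the edges of $\mathcal N$, with an extra factor $1-q$ on each entry edge. Iterating them until the ends of the wires are reached, we get
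\[
Z_{n,r}=\sum_{k=r}^n(1-q)^{n-k}S_{n,k}\,q^{k-r}Z_{k,r}.
\]
Since $S_{n,n}=1$ and $Z_{r,r}=1$, this determines $Z_{n,r}$ for $n>r$. By \eqref{eq_Y}, the series $(1-q)^{n-r}Y_{n,r}$ satisfy the same recurrence and initial condition.
\end{proof}

\subsection{Products of copies of a planar network}

It remains to show that a minor of $Y$ keeps nonnegative coefficients after multiplication by $(1-q)(1-q^2)\cdots(1-q^d)$. For one row this was done by a major index in Corollary \ref{cor_one}. In general we use modules over the degenerate affine Hecke algebra.

Let $\mathcal R=\mathbb Z[t_{n,k}:n,k\in\mathbb Z,\ n>k]$, graded by $\deg t_{n,k}=n-k$. Put $t_{n,n}=1$ and $t_{n,k}=0$ for $n<k$, and write $\mathbf t=(t_{n,k})$. For $f\in\mathcal R$, let $f(S)$ be its value at a lower unitriangular matrix $S$, extended to negative indices by the identity matrix. Given integers $u_1\ge\dots\ge u_h$ and $v_1\ge\dots\ge v_h$ and a permutation $w\in\Sym_h$, the \emph{Kazhdan--Lusztig immanant} \cite{RS} is
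\begin{equation}\label{eq_imm}
\Imm_w=\sum_{y\ge w}(-1)^{\ell(y)-\ell(w)}P_{w_0y,w_0w}(1)\prod_{i=1}^h t_{u_i,v_{y(i)}}\in\mathcal R.
\end{equation}
Here $P$ denotes a Kazhdan--Lusztig polynomial and $w_0$ is the longest permutation. When $w$ is the identity, \eqref{eq_imm} is a determinant.

The degenerate affine Hecke algebra $H_d$ is generated over $\mathbb C$ by $\Sym_d$ and commuting elements $x_1,\dots,x_d$. Its relations are $x_{i+1}=s_ix_is_i+s_i$, and $s_ix_k=x_ks_i$ for $k\ne i,i+1$, where $s_i=(i\ \,i+1)$. By a \emph{module} we mean a finite-dimensional one on which the $x_i$ have integer eigenvalues. We use the following known facts.

\begin{thm}[\cite{Z,Su,Kl}]\label{thm_hecke}
\begin{enumerate}
\item[(i.)] The direct sum of the Grothendieck groups of $H_d$-modules, with induction as its product, is $\mathcal R$. The element $t_{n,k}$ is the class of the one-dimensional module on which $\Sym_{n-k}$ acts trivially and $x_i$ acts by $k+i-1$.
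\item[(ii.)] Restriction to the subalgebras $H_a\otimes H_{d-a}$, summed over $a$, is the ring homomorphism $t_{n,k}\mapsto\sum_j t_{j,k}\otimes t_{n,j}$.
\item[(iii.)] The class of every simple module has the form \eqref{eq_imm}. Every minor of $\mathbf t$ is zero or the class of a simple module.
\end{enumerate}
\end{thm}

Part (i.) comes from Zelevinsky's classification, and (ii.) is the Mackey theorem \cite[Section 3.5]{Kl}. Part (iii.) is the Kazhdan--Lusztig character formula, transported by the Arakawa--Suzuki functors. These functors are exact, send Verma modules to products of the $t_{n,k}$, send simple modules to simple modules or zero, and reach every simple module \cite[Section 3.2]{Su}.

The next lemma is also known. It rests on ideas of Goulden and Jackson \cite{GJ} and Haiman \cite{H}; see \cite{RS}. We recall the argument.

\begin{lem}\label{lem_planar}
Let $S$ be the path matrix of an acyclic planar network with its sources on the left and its sinks on the right, in the same order. Then $\Imm_w(S)$ is a polynomial in the edge weights with nonnegative coefficients.
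\end{lem}

\begin{proof}
Attach a separate source for each $u_i$ and a separate sink for each $v_i$, keeping the network planar. Fix a multiset of edges, and consider the $h$-tuples of paths from the sources to distinct sinks that use exactly this multiset. Each tuple defines a permutation. Let $\theta\in\mathbb Z\Sym_h$ be the sum of these permutations, and assume $\theta\neq0$. By the Kazhdan--Lusztig inversion formula, the coefficient of our multiset in $\Imm_w(S)$ is the coefficient of the basis element $C'_w=\sum_yP_{y,w}(1)\,y$ in $\theta$.

Replace each edge of multiplicity $k$ by $k$ parallel edges, each to be used once. This multiplies $\theta$ by a positive integer. Now process the vertices in a topological order. By planarity, the paths entering the next vertex are consecutive among the $h$ paths, and they may leave it in any order. So $\theta$ is a positive multiple of a product of elements, each of which is the sum of all permutations of an interval. Each factor is a Kazhdan--Lusztig basis element, and this basis has nonnegative structure constants.
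\end{proof}

Let $f\in\mathcal R$ be homogeneous of degree $d\ge1$. For $J=\{j_1<\dots<j_{p-1}\}\subseteq\{1,\dots,d-1\}$, let $f_J\in\mathcal R$ be the coefficient of $z_1^{j_1}z_2^{j_2-j_1}\cdots z_p^{d-j_{p-1}}$ in $f(\mathbf t^{(z_1)}\cdots\mathbf t^{(z_p)})$. Put
\[
\widehat f_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}f_J.
\]
The following lemma adapts Solomon's construction of descent representations \cite{So}.

\begin{lem}\label{lem_module}
If $f$ is the class of an $H_d$-module $W$, then every $\widehat f_I$ is the class of an $H_d$-module.
\end{lem}

\begin{proof}
Let $\Sym_J$ be the subgroup generated by the $s_i$ with $d-i\notin J$. Let $H_J$ be the subalgebra generated by $\Sym_J$ and $x_1,\dots,x_d$, and put $W_J=H_d\otimes_{H_J}W$. The map in Theorem \ref{thm_hecke}(ii.) is matrix multiplication with the two factors reversed. By parts (i.) and (ii.), the class of $W_J$ is therefore $f_J$.

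For $J'\subseteq J$ we have $H_J\subseteq H_{J'}$, and so there is a natural map of $H_d$-modules $W_J\to W_{J'}$. With the usual simplicial signs, these maps form a complex
\begin{equation}\label{eq_complex}
0\to W_I\to\bigoplus_{J\subseteq I,\ |J|=|I|-1}W_J\to\dots\to W_\emptyset\to0.
\end{equation}
Since $H_d=\mathbb C\Sym_d\otimes\mathbb C[x_1,\dots,x_d]$ as a vector space, we have $W_J=\mathbb C\Sym_d\otimes_{\mathbb C\Sym_J}W$. The map $g\otimes a\mapsto g\Sym_J\otimes ga$ identifies this space with $\mathbb C[\Sym_d/\Sym_J]\otimes W$. Under this identification, $W_J\to W_{J'}$ is the projection of cosets tensored with the identity of $W$.

The cosets of $\Sym_J$ are the chains of subsets of $\{1,\dots,d\}$ with sizes $d-j$, $j\in J$. So \eqref{eq_complex} is the augmented chain complex of a rank-selected subposet of the Boolean lattice, tensored with $W$. This poset is shellable \cite{Bj}, and hence \eqref{eq_complex} is exact except at $W_I$. Taking the Euler characteristic shows that the homology at $W_I$ has class $\widehat f_I$.
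\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pos}]
We may assume $d\ge1$. Let $f=\det(t_{n_i,r_k})$, which is homogeneous of degree $d$. By Lemma \ref{lem_gamma}, $M_{\lambda/\mu}=(1-q)^df(Y)$.

Since $S^{(0)}$ is the identity matrix, the coefficient of $z_{m_1}\cdots z_{m_d}$ in $f(S^{(z_0)}S^{(z_1)}\cdots)$, for $m_1\le\dots\le m_d$, is $f_J(S)$ with $J=\{i:m_i<m_{i+1}\}$. Substitute $f_J=\sum_{I\subseteq J}\widehat f_I$ and $z_m=q^m$. The sequences $m_1\le\dots\le m_d$ that increase strictly at every $i\in I$ have generating function $q^{\sum_{i\in I}(d-i)}/\prod_{i=1}^d(1-q^i)$. By \eqref{eq_Y}, we obtain
\begin{equation}\label{eq_finite}
[d]_q!\,M_{\lambda/\mu}=\sum_{I\subseteq\{1,\dots,d-1\}}q^{\sum_{i\in I}(d-i)}\,\widehat f_I(S).
\end{equation}
By Theorem \ref{thm_hecke}(iii.) and Lemma \ref{lem_module}, each $\widehat f_I$ is a sum of Kazhdan--Lusztig immanants. By Lemma \ref{lem_planar}, $\widehat f_I(S)$ is then a polynomial in $\alpha^{-1},\beta^{-1},\gamma/\alpha,q$ with nonnegative integer coefficients. Finally, a path picks up at most one factor $\alpha^{-1}$ and one factor $\beta^{-1}$ in passing through a lane. Since $\widehat f_I$ has degree $d$, the factor $(\alpha\beta)^d$ clears all denominators.
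\end{proof}

\begin{remark}
The theorem covers the vanishing of any one boundary rate. Reversing all words and interchanging $D$ with $E$ preserves \eqref{eq_ansatz} and interchanges $(\alpha,\gamma)$ with $(\beta,\delta)$. This gives the case $\gamma=0$. Next, the letters $D'=-qE$, $E'=-qD$ and $A$ satisfy \eqref{eq_ansatz} with $(\alpha,\beta,\gamma,\delta,q)$ replaced by $(\gamma/q,\delta/q,\alpha/q,\beta/q,1/q)$, and this substitution multiplies $M_{\lambda/\mu}$ by $(-q)^d$. So if $\alpha=0$ or $\beta=0$, then $(-\gamma\delta)^d[d]_q!\,M_{\lambda/\mu}$ is a power of $q$ times a polynomial with nonnegative coefficients.
\end{remark}

\section{Conclusion and further results}

Theorems \ref{thm_bij} and \ref{thm_main} express every minor of the matrix of RAT generating functions in terms of assembl\'ees, with all of $\alpha,\beta,q$ present. Equation \eqref{eq_product} is the case of a single entry at $q=1$. The proof of Theorem \ref{thm_pos} uses only that the minor $f$ is the class of a module. It therefore gives the same positivity for $f((Z_{n,r}))$ whenever $f$ is the class of any $H_d$-module.

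Theorem \ref{thm_pos} falls short of Rains' conjecture in three respects: the fugacity is $1$, one boundary rate is zero, and the factor $[d]_q!$ is present. For one row and $\gamma=\delta=0$, the ribbon algorithm removes this factor, because it splits a timed assembl\'ee into a tableau and $d$ unconstrained integers. A similar splitting of compatible families would prove the conjecture for $\gamma=\delta=0$ and $\xi=1$. It would also be interesting to describe the terms of \eqref{eq_finite} by an explicit statistic on a finite set, extending the major index of Corollary \ref{cor_one}.

\begin{thebibliography}{99}

\bibitem{ABN} J.-C. Aval, A. Boussicault and P. Nadeau, Tree-like tableaux, \emph{Electron. J. Combin.} 20(4) (2013), P34.

\bibitem{Bj} A. Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, \emph{Trans. Amer. Math. Soc.} 260 (1980).

\bibitem{CKK} Y. Cho, D. Kim and J. S. Kim, Askey--Wilson polynomials with ASEP parameters, arXiv:2609.24091.

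\bibitem{CKKLLS} Y. Cho, D. Kim, J. S. Kim, H. Lee, J. Liu and M. Song, An explicit formula for Koornwinder moments and Rains' positivity conjecture, arXiv:2606.14241.

\bibitem{CK} S. Corteel and J. S. Kim, Lecture hall tableaux, \emph{Adv. Math.} 371 (2020).

\bibitem{CKMN} S. Corteel, J. S. Kim, O. Mandelshtam and P. Nadeau, Bijections for rhombic alternative tableaux, arXiv:2603.12700.

\bibitem{CMW} S. Corteel, O. Mandelshtam and L. Williams, Combinatorics of the two-species ASEP and Koornwinder moments, \emph{Adv. Math.} 321 (2017).

\bibitem{CN} S. Corteel and A. Nunge, Combinatorics of the 2-species exclusion processes, marked Laguerre histories, and partially signed permutations, \emph{Electron. J. Combin.} 27(2) (2020), P2.53.

\bibitem{CW} S. Corteel and L. Williams, Macdonald--Koornwinder moments and the two-species exclusion process, \emph{Selecta Math.} 24 (2018); we follow the corrected arXiv version.

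\bibitem{FS} D. Foata and V. Strehl, Combinatorics of Laguerre polynomials, in \emph{Enumeration and Design}, Academic Press, 1984.

\bibitem{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv. Math.} 58 (1985).

\bibitem{GJ} I. Goulden and D. Jackson, Immanants of combinatorial matrices, \emph{J. Algebra} 148 (1992).

\bibitem{H} M. Haiman, Hecke algebra characters and immanant conjectures, \emph{J. Amer. Math. Soc.} 6 (1993).

\bibitem{Kim} D. Kim, Combinatorial formulas for the coefficients of the Al-Salam--Chihara polynomials, arXiv:2002.01518.

\bibitem{Kl} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

\bibitem{MV1} O. Mandelshtam and X. Viennot, Tableaux combinatorics of the two-species PASEP, arXiv:1506.01980.

\bibitem{MV2} O. Mandelshtam and X. Viennot, Rhombic alternative tableaux and assembl\'ees of permutations, arXiv:1609.07638.

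\bibitem{RS} B. Rhoades and M. Skandera, Kazhdan--Lusztig immanants and products of matrix minors, \emph{J. Algebra} 304 (2006).

\bibitem{So} L. Solomon, A decomposition of the group algebra of a finite Coxeter group, \emph{J. Algebra} 9 (1968).

\bibitem{Su} T. Suzuki, Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type $A$, \emph{Represent. Theory} 2 (1998); arXiv:math/9805035.

\bibitem{U} M. Uchiyama, Two-species asymmetric simple exclusion process with open boundaries, \emph{Chaos Solitons Fractals} 35 (2008).

\bibitem{Z} A. Zelevinsky, Induced representations of reductive $p$-adic groups II, \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980).

\end{thebibliography}
\end{document}
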